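# When is the Jensen–Varadhan functional exact? The weight of an antishock in a run-and-tumble model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barré and Feliachi studied the large deviation cost of a non entropic shock in a one-dimensional run-and-tumble model. Using a Gaussian approximation and traveling wave profiles, they recovered the Jensen–Varadhan functional at small Mach number and computed its first correction. We keep the full Poissonian rate function and work at any Mach number below one. The optimal traveling wave cost differs from the Jensen–Varadhan cost by a single explicit term. We prove that it is the exact cost of every sufficiently weak antishock, with no restriction on the approximating trajectories. The Jensen–Varadhan functional is exact for these antishocks if and only if the logarithm of the ratio of the tumbling rates is affine in the density. For globally affine log-ratios it is exact at large amplitude too. For some other rates, a zigzagging strong antishock is cheaper than both predictions by an arbitrarily large factor.

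## 1 Introduction

When a particle system is described at the Euler scale by a scalar conservation law, non entropic weak solutions appear as rare events. For the totally asymmetric exclusion process, their cost is the positive part of an entropy production. This was found by Jensen and Varadhan [2, 3], and the large deviation principle (LDP) was completed by Quastel and Tsai [4]. The same functional arises from diffusive rate functions in the small viscosity limit [5, 6, 7]. Step profiles in several dimensions are treated in [8].

Barré and Feliachi [1] tested the universality of this functional on a two-velocity kinetic model. They replaced the jump noise by a Gaussian one and expanded at small Mach number around a traveling profile. The leading term is the Jensen–Varadhan (JV) cost, and the next one is in general nonzero. Their derivation is formal, and leaves the cost at finite Mach number undetermined. We know of no later work on this question.

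Here we study the small Knudsen number limit of the kinetic rate function of [1], without the Gaussian approximation. Let $\theta(\rho)$ be the logarithm of the ratio of the two tumbling rates. Let $h$ be the gap between the flux and its chord across an antishock $\rho_L<\rho_R$. Our main results are the following.

i) The best traveling wave costs, per unit time,
$$
J_{\rm tw}=J_{\rm JV}-\frac14\int_{\rho_L}^{\rho_R}\theta''(u)\,h(u)^2\,\mathrm du .
$$
This is an identity, valid at any amplitude. The correction of [1] is its small Mach number limit (Theorem 1).

ii) If $\theta$ is affine, the true cost is $J_{\rm JV}$, with no smallness condition on the amplitude or the Mach number (Theorem 2).

iii) For general rates, $J_{\rm tw}$ is exactly the true cost of all antishocks below a threshold amplitude (Theorem 3). Hence, unless $\theta''=0$, the cost is not the production of any entropy.

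iv) The restriction on the amplitude in iii) cannot be removed, even for a strictly convex flux (Theorem 4).

The main difficulty is the lower bound in iii). Optimality of one-dimensional layers is usually proved by calibrating with an entropy; see [7], and [13, 14] for related variational problems. This works in ii) but not in iii). We use instead a weighted relative entropy with a shift, an idea taken from the work of Kang and Vasseur on the stability of viscous shocks [10, 11, 12]. We combine it with a corrector of hypocoercive type [15]. The construction in iv) is inspired by the microstructures known for line energies [16, 17], such as the cross-tie wall.

As in [1], the large $N$ kinetic LDP is our starting point, and we do not derive it from the particle dynamics. All theorems below concern its rate function.

## 2 Conservation laws, antishocks and the Jensen–Varadhan functional

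Consider $\partial_t\rho+\partial_xa(\rho)=0$ in $\Omega=(0,T)\times(-x_0,x_0)$, with $x_0>T$. The step $\rho^A$ equal to $\rho_L$ for $x<vt$ and to $\rho_R$ for $x>vt$ is a weak solution when
$$
v=v(\rho_L,\rho_R)=\frac{a(\rho_R)-a(\rho_L)}{\rho_R-\rho_L}.
$$
We set
$$
\ell(u)=a(\rho_L)+v(u-\rho_L),\qquad h=\ell-a .
$$
We write all formulas for $\rho_L<\rho_R$. The other case follows from the reflection $x\to-x$, which reverses the signs of $a$, $v$ and $h$ (and of $\theta$ below).

The step is a shock if $h\le0$ on $[\rho_L,\rho_R]$, and an antishock if $h>0$ on $(\rho_L,\rho_R)$. Given a diffusivity $D$ and a mobility $\sigma$, its JV cost per unit time is
$$
J_{\rm JV}(\rho_L,\rho_R)=\int_{\rho_L}^{\rho_R}s''(u)\,[h(u)]_+\,\mathrm du,\qquad s''=\frac{2D}{\sigma}. \tag{1}
$$

We call a weak solution *polygonal* if, in a neighborhood of $\overline\Omega$, it takes finitely many positive values and jumps across finitely many straight segments. These segments must have speeds in $(-1,1)$ and must not run along $\partial\Omega$. For such a solution, $\mathcal J_{\rm JV}[\rho]$ is the sum over the segments of their duration in $\Omega$ times $J_{\rm JV}$.

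## 3 Kinetic model and rate function

**The model.** Particles move with velocity $\pm1$, and turn to velocity $\pm1$ at rate $g_\pm(\rho)$, where $g_++g_-=1$. We assume $g_\pm$ continuous on $[0,\infty)$, and smooth and positive on $(0,\infty)$. The densities of the two populations are $f=(f_+,f_-)$, and $\rho=f_++f_-$. Define
$$
M_\pm(\rho)=\rho\,g_\pm(\rho),\qquad M=(M_+,M_-),\qquad a=M_+-M_-,\qquad \theta=\log\frac{g_-}{g_+}.
$$
The Mach number is $|a'|$. The transport coefficients found in [1] are $D=1-a'^2$ and $\sigma=2(\rho^2-a^2)/\rho$, so that
$$
s''=M_+'M_-'\Big(\frac1{M_+}+\frac1{M_-}\Big). \tag{2}
$$

**Large deviations.** Let $A=g_+(\rho)f_-$ and $B=g_-(\rho)f_+$ be the two tumbling intensities, and set
$$
d=B-A=f_+-M_+(\rho),\qquad p^*(f)=\log\frac BA=\log\frac{f_+}{f_-}+\theta(\rho).
$$
The jump Hamiltonian and its Lagrangian are
$$
H(f,p)=A(e^p-1)+B(e^{-p}-1),\qquad L(f,j)=\sup_p\{pj-H(f,p)\}\ge 0 .
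$$
Let $\alpha$ be the Knudsen number and $\partial_\pm=\partial_t\pm\partial_x$. A *trajectory* is a pair $f_\pm\ge0$ in $L^1(\Omega)$ such that $\alpha\,\partial_\pm f_\pm=\pm j$ for some $j\in L^1(\Omega)$. Its action is
$$
E^\alpha[f]=\frac1\alpha\int_\Omega L(f,j)\,\mathrm dt\,\mathrm dx .
$$
This is $\alpha$ times the kinetic rate function of [1, Sec. 3], with local rates and before the quadratic approximation. The cost of a density profile is the lower $\Gamma$-limit
$$
\mathcal J[\rho]=\inf\Big\{\liminf_{\alpha\to0}E^\alpha[f^\alpha]\ :\ \rho^\alpha\to\rho\ \text{ in }L^1(\Omega)\Big\}. \tag{3}
$$
It is lower semicontinuous in $L^1$. The competitors in (3) need not be bounded, monotone or stationary in any frame.

The convex function $H(f,\cdot)$ vanishes at $0$ and at $p^*$, where its slopes are $-d$ and $d$. Therefore
$$
L(f,j)\ge pj\quad\text{for every }p\text{ between }0\text{ and }p^*(f), \tag{4}
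$$
$$
L(f,|d|)=[p^*]_+|d|,\qquad \partial_jL(f,|d|)=[p^*]_+ . \tag{5}
$$

**Lemma 1.** *If $\rho^\alpha\to\rho$ in $L^1(\Omega)$ and $E^\alpha[f^\alpha]$ is bounded, then $f^\alpha\to M(\rho)$ in $L^1(\Omega)$.*

*Proof.* For $|p|\le1$ we have $H+pd\le\rho^\alpha p^2$. Taking $p=\pm\sqrt\alpha$ gives $|j+d|\le L/\sqrt\alpha+\sqrt\alpha\,\rho^\alpha$, which tends to $0$ in $L^1$. For a smooth function $\phi$,
$$
\alpha\,\partial_+|f^\alpha_+-\phi|\le-|f^\alpha_+-\phi|+|M_+(\rho^\alpha)-\phi|+|j+d|+\alpha|\partial_+\phi| .
$$
Integrate against a nonnegative test function, let $\alpha\to0$, and then let $\phi\to M_+(\rho)$ in $L^1$. This gives local convergence. The convergence is global because $0\le f_+^\alpha\le\rho^\alpha$ is uniformly integrable. ∎

## 4 Weight of a traveling antishock

Let $|v|<1$, and set
$$
c_\pm=\frac{1\pm v}2,\qquad k=2c_+c_-,\qquad F_\pm(u)=\frac{u\pm\ell(u)}2=M_\pm(u)\pm\frac{h(u)}2 .
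$$
The functions $F_\pm$ are affine with slopes $c_\pm$, and positive on $[\rho_L,\rho_R]$. Define
$$
J_{\rm tw}(\rho_L,\rho_R)=k\int_{\rho_L}^{\rho_R}\big[p^*(F(u))\big]_+\mathrm du
=\frac{1-v^2}{2}\int_{\rho_L}^{\rho_R}\Big[\log\frac{(u+\ell)(u-a)}{(u-\ell)(u+a)}\Big]_+\mathrm du . \tag{6}
$$
For polygonal solutions, $\mathcal J_{\rm tw}[\rho]$ is defined from $J_{\rm tw}$ in the same way as $\mathcal J_{\rm JV}[\rho]$.

**Theorem 1.**

*(a) $J_{\rm tw}$ is the infimum of the action per unit time over traveling waves joining $M(\rho_L)$ to $M(\rho_R)$.*

*(b) One has*
$$
J_{\rm tw}=J_{\rm JV}-\frac14\int_{\rho_L}^{\rho_R}\theta''(u)\,[h(u)]_+^2\,\mathrm du. \tag{7}
$$

*(c) For every polygonal solution there are trajectories with $\rho^\alpha\to\rho$ and $\limsup E^\alpha[f^\alpha]\le\mathcal J_{\rm tw}[\rho]$.*

*Proof.* (a) Let $f$ depend only on $\xi=(x-vt)/\alpha$, and let $U(\xi)$ be its density. Mass conservation forces $f_+-f_-=\ell(U)$. Hence
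$$
f=F(U),\qquad j=kU',\qquad d=h(U)/2,
$$
and the action per unit time is $\int L\,\mathrm d\xi$. Apply (4) with $p=[p^*(F(U))]_+\mathbf 1_{\rho_L\le U\le\rho_R}$. This gives $\int L\,\mathrm d\xi\ge J_{\rm tw}$.

Conversely, take $\tau>0$, and let $U$ go from $\rho_L$ to $\rho_R$ over a finite interval according to $kU'=|d|+\tau$. By (5), $L=[p^*]_+kU'+O(\tau^2)$ on this interval, whose length is $O(1/\tau)$. The cost is therefore $J_{\rm tw}+O(\tau)$.

(b) The function $p^*(F)=\log(F_+/M_+)-\log(F_-/M_-)$ has the sign of $h$. We integrate over one connected component of $\{h>0\}$, at whose ends $F_\pm=M_\pm$. Since $k=2c_\mp F_\pm'$ and $\int F_\pm'=\int M_\pm'$, an integration by parts gives
$$
\pm k\int\log\frac{F_\pm}{M_\pm}=\pm2c_\mp\int(F_\pm-M_\pm)\frac{M_\pm'}{M_\pm}=c_\mp\int h\,\frac{M_\pm'}{M_\pm}.
$$
Add the two terms and subtract $\int s''h$, using (2) and $c_\pm-M_\pm'=\pm h'/2$. The difference is
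$$
\frac12\int hh'\Big(\frac{M_-'}{M_-}-\frac{M_+'}{M_+}\Big)=\frac12\int hh'\theta'=-\frac14\int\theta''h^2 .
$$
Summing over the components gives (7).

Part (c) is proved in Appendix A. ∎

To compare with [1], write $\theta=\log\frac{u-a}{u+a}$, so that
$$
-\frac{\theta''}4=\frac14\Big[\frac{(1-a')^2}{(u-a)^2}-\frac{(1+a')^2}{(u+a)^2}\Big]+\frac{u\,a''}{2(u^2-a^2)} .
$$
When $a'$ and $a''$ tend to zero, this becomes $4a/(u\sigma^2)$. This is the coefficient of $h^2$ in the correction of [1, Sec. 6.2], where $D\to1$.

## 5 Rates for which the Jensen–Varadhan functional is exact

We have $\partial_{f_+}\partial_{f_-}p^*=\theta''$. Thus $p^*$ splits into a function of $f_+$ and a function of $f_-$ exactly when $\theta$ is affine. In that case $p^*j$ is a space-time divergence, and the entropy argument of [7] can be adapted to the kinetic level.

**Theorem 2.** *Assume $\theta(\rho)=\theta_0+\theta_1\rho$, and let $I\subset(0,\infty)$ be a compact interval on which $|a'|<1$. Then $\mathcal J[\rho]=\mathcal J_{\rm JV}[\rho]$ for every polygonal solution with values in $I$.*

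*Moreover, let $\rho$ be any weak solution with values in $I$, and let $\mathfrak q'=a's'$. Then*
$$
\mathcal J[\rho]\ge\sup_{\varphi\in C_c^\infty(\Omega),\ 0\le\varphi\le1}\big\langle\partial_ts(\rho)+\partial_x\mathfrak q(\rho),\varphi\big\rangle .
$$

*Proof.* The upper bound follows from Theorem 1(b, c). For the lower bound, write
$$
p^*=\beta_+(f_+)-\beta_-(f_-),\qquad \beta_+(y)=\log y+\theta_1y+\theta_0,\qquad\beta_-(y)=\log y-\theta_1y .
$$
The functions $\beta_\pm\circ M_\pm$ coincide; call them $\beta$. From $\theta_1=M_-'/M_--M_+'/M_+$ and (2), we get $\beta'=s''$, which is positive on $I$.

Let $\Phi$ be bounded and Lipschitz, with $0\le\Phi'\le1$. Then $p=\Phi(\beta_+(f_+))-\Phi(\beta_-(f_-))$ lies between $0$ and $p^*$, and so does $\varphi p$. Let $S_\pm$ be primitives of $\Phi\circ\beta_\pm$; they are Lipschitz on $[0,\infty)$. By (4), which extends by continuity to $f_\pm=0$,
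$$
E^\alpha[f^\alpha]\ge\frac1\alpha\int\varphi\,pj=-\int\big(S_+(f_+^\alpha)\,\partial_+\varphi+S_-(f_-^\alpha)\,\partial_-\varphi\big).
$$
By Lemma 1, the right side converges to the production of the entropy $\eta=S_+\circ M_++S_-\circ M_-$, tested against $\varphi$. This entropy satisfies $\eta''=\Phi'(\beta)s''$.

Taking $\Phi'=1$ on $\beta(I)$ gives the second claim. Across a jump, the production per unit time is $\int_{\rho_L}^{\rho_R}\eta'(a'-v)=\int_{\rho_L}^{\rho_R}\eta''h$. It equals $J_{\rm JV}$ if we choose $\Phi'(\beta(u))=\mathbf 1_{h(u)>0}$. Applying this in disjoint neighborhoods of the open jump segments gives the first claim. ∎

The flux of these models is $a=-\rho\tanh\frac{\theta_0+\theta_1\rho}2$, and every Mach number in $[0,1)$ occurs among them. A small Mach number is therefore not needed for the JV functional to hold in this class of kinetic models.

## 6 Weight of a weak antishock for general rates

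We now assume the subcharacteristic condition $|a'|\le1$ on $(0,\infty)$, which is the usual condition for the hydrodynamic limit [9]. It says that $M_+$ and $M_-$ are nondecreasing.

**Theorem 3.** *Assume $|a'|\le1$ on $(0,\infty)$. Let $\rho_0>0$ satisfy $|a'(\rho_0)|<1$ and $a''(\rho_0)\ne0$. There is $\delta_0>0$ such that*
$$
\mathcal J[\rho]=\mathcal J_{\rm tw}[\rho]
$$
*for every polygonal solution with values in $[\rho_0-\delta_0,\rho_0+\delta_0]$. In particular, an antishock between two such values has cost exactly $TJ_{\rm tw}$.*

Only the limit profile is required to stay near $\rho_0$. The approximating trajectories are arbitrary.

The proof is in Appendix B. It uses the inequality $L\ge pj-H(f,p)$ with a momentum $p$ that depends on the trajectory. On the optimal traveling wave, $p$ equals $p^*$. About three quarters of it comes from a truncated entropy, and the rest is carried by a profile that follows the layer. This moving part creates an error quadratic in the distance to the wave. We absorb it by the remaining dissipation and a Hardy inequality.

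**Corollary.** *Under the assumptions of Theorem 3, the following are equivalent:*

1. *all antishocks near $\rho_0$ have cost $TJ_{\rm JV}$;*
2. *there is a $C^2$ entropy whose production is the cost of all antishocks near $\rho_0$;*
3. *$\theta$ is affine near $\rho_0$.*

*Proof.* As $\rho_L,\rho_R\to u$, formulas (1) and (7) give, for an antishock,
$$
J_{\rm JV}\sim\frac{s''a''}{12}(\rho_R-\rho_L)^3,\qquad
J_{\rm tw}-J_{\rm JV}=-\Big(\frac{\theta''a''^2}{480}+o(1)\Big)(\rho_R-\rho_L)^5,
$$
with derivatives evaluated at $u$. The first relation forces any entropy in statement 2 to have second derivative $s''$, so 1 and 2 are equivalent. The second relation shows that 1 implies 3. Finally, 3 implies 1 by (7). ∎

The example of [1], $g_+=1/(1+b\rho)$, satisfies the assumptions at every $\rho_0$. Its flux is concave, so antishocks have $\rho_L>\rho_R$. Since $\theta=\log(b\rho)$, a sufficiently weak antishock has cost
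$$
\mathcal J[\rho^A]=T\Big(J_{\rm JV}-\frac14\int_{\rho_R}^{\rho_L}\frac{h(u)^2}{u^2}\,\mathrm du\Big).
$$
The JV functional thus strictly underestimates its probability.

## 7 Strong antishocks need not be traveling waves

Define rates by $g_+=M_+/\rho$, where $M_+(0)=0$ and
$$
M_+'(u)=\frac u{1+u}\cdot\frac1{1+e^{n(2-u)}},\qquad n\ge2 .
$$
On $(0,\infty)$ the function $M_+'$ takes values in $(0,1)$ and has a positive derivative. Hence $|a'|<1$ and $a''>0$, and Theorem 3 applies at every density.

**Theorem 4.** *For the antishock from $\rho_L=1$ to $\rho_R=3$,*
$$
\lim_{n\to\infty}\frac{\mathcal J[\rho^A]}{TJ_{\rm tw}}=\lim_{n\to\infty}\frac{\mathcal J[\rho^A]}{TJ_{\rm JV}}=0 .
$$

*Proof.* **Costs of straight jumps.** As $n\to\infty$, $M_+$ converges locally uniformly to $\int_2^{\max(u,2)}\frac{y}{1+y}\,\mathrm dy$, which is strictly convex on $[2,\infty)$. For $\bar u>2$, the speed $v(1,\bar u)$ has a limit $v_\infty(\bar u)\in(-1,1)$. This limit tends to $-1$ as $\bar u\downarrow2$, and to $1$ as $\bar u\to\infty$.

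On $[1,\bar u]$ we have $n^{-1}M_+'(u-1/n)\le M_+(u)\le uM_+'(u)$, and $M_-$ is bounded above and below. Therefore
$$
\theta(u)=n[2-u]_++O(\log n).
$$
The integral of $|\log(F_+/F_-)|$ stays bounded, because $F_\pm$ are positive affine functions whose slopes have positive limits. By (6),
$$
\frac1nJ_{\rm tw}(1,\bar u)\longrightarrow\frac{1-v_\infty(\bar u)^2}4. \tag{8}
$$
In particular, $J_{\rm tw}(1,3)$ is of order $n$.

On $[3/2,2]$, the gap $h$ of the step $(1,3)$ is bounded below, and $s''\ge M_+'/(3M_+)$. The integral of $M_+'/M_+$ over this interval is $n/2+O(\log n)$. So $J_{\rm JV}(1,3)$ is at least of order $n$. It remains to show that $\mathcal J[\rho^A]=o(n)$.

**A zigzag.** Fix $2<u_1<3<u_2$, and write $v=v(1,3)$. Let $Y_u=ux-a(u)t$. Any continuous function that is piecewise equal to some $Y_u$ plus a constant has a weak solution as its $x$-derivative. For example, $\rho^A=\partial_x\max(Y_1,Y_3)$.

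Let $Y^1=Y_{u_1}$. Let $Y^2=Y_{u_2}+\text{const}$, with the constant chosen so that $Y^2=Y_1=Y_3$ at $(t,x)=(1,v)$. The set where $\min(Y^1,Y^2)>\max(Y_1,Y_3)$ is the quadrilateral
$$
\mathcal Q=\big\{v(1,u_1)\,t<x<v(u_1,3)\,t,\quad x-v>v(1,u_2)(t-1),\quad x-v>v(3,u_2)(t-1)\big\}.
$$
Strict convexity gives
$$
v(1,u_1)<v<v(1,u_2),\qquad v<v(u_1,3)<v(3,u_2),
$$
and these inequalities remain strict as $n\to\infty$. Hence $\mathcal Q$ is bounded uniformly for large $n$, and contains the open segment from $(0,0)$ to $(1,v)$.

Its translates by $(i,iv)$, $i\in\mathbb Z$, are disjoint. Indeed, for $i\ge1$, points of the translate satisfy $t>1$ and $x-v<v(u_1,3)(t-1)$, which violates the last inequality defining $\mathcal Q$.

Replace $\rho^A$ by $\partial_x\min(Y^1,Y^2)$ in $\mathcal Q$, and do the same in each translate. This gives a periodic polygonal solution. In each period, the state $1$ borders only $u_1$ and $u_2$, for a total time $1$. The other jumps are between states in $\{u_1,3,u_2\}$, and both their costs and their durations stay bounded as $n\to\infty$.

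Now shrink the period to zero. The solutions converge to $\rho^A$ in $L^1$. Theorem 1(c) and lower semicontinuity give
$$
\mathcal J[\rho^A]\le T\Big(\max_{i=1,2}J_{\rm tw}(1,u_i)+O(1)\Big).
$$
Divide by $n$ and use (8). Then let $u_1\downarrow2$ and $u_2\to\infty$. ∎

The mechanism is visible in (6). The cost of a layer carries the factor $1-v^2$, so it can pay to alternate between a very slow and a very fast antishock.

To summarize:

1. The validity of the JV functional for weak antishocks is decided by $\theta''$, at every subsonic Mach number.
2. For general rates, (7) is the exact cost below a threshold amplitude, and an upper bound at every amplitude.
3. This upper bound can be far from sharp for strong antishocks.

We have not determined the threshold $\delta_0$, nor the cost beyond it when $\theta''\neq0$. In particular, for finite amplitudes at small Mach number and general rates, we have proved optimality only among traveling waves. Equality in Theorems 2 and 3 is established only for polygonal solutions.

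## Appendix A. The upper bound

We prove Theorem 1(c). Write locally $\rho=\partial_xY$ and $a(\rho)=-\partial_tY$, with $Y$ continuous and piecewise affine. Any $Y^\alpha\in W^{2,\infty}$ defines a trajectory through
$$
f_\pm=\tfrac12(\partial_xY^\alpha\mp\partial_tY^\alpha),\qquad j=\tfrac\alpha2(\partial_x^2-\partial_t^2)Y^\alpha,
$$
provided that $f_\pm\ge0$.

Along each jump segment, insert the finite-width profile with parameter $\tau$ from the proof of Theorem 1(a). Center it so that it has the same mass as the step. This changes $Y$ by $O(\alpha)$, in a strip of width $O(\alpha)$ only. For small $\alpha$, the strips are disjoint at distance greater than $\alpha^{3/4}$ from the vertices.

Near a vertex, use instead the mollification of $Y$ at scale $\alpha$. Interpolate between the two constructions with a cutoff, at distances between $\alpha^{3/4}$ and $2\alpha^{3/4}$ from the vertex.

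Both constructions are within $O(\alpha)$ of $Y$ and have second derivatives $O(1/\alpha)$. For both, $f$ lies in the convex hull of the finitely many values of $M(\rho)$. After interpolation, $f$ is within $O(\alpha^{1/4})$ of this hull, hence bounded above and below, and $j$ is bounded. Each vertex therefore costs $O(\alpha^{-1}\alpha^{3/2})$, which tends to $0$.

Thus $\limsup E^\alpha\le\mathcal J_{\rm tw}[\rho]+O(\tau)$. A diagonal argument in $\tau$ concludes. ∎

## Appendix B. The lower bound for weak antishocks

### B.1 Position of the problem

Since $L\ge0$, it is enough to treat one jump segment, in a thin parallelogram around it. By reflection we assume $a_2:=a''(\rho_0)>0$. Decreasing jumps are then shocks and have $J_{\rm tw}=0$, so we take $\delta:=\rho_R-\rho_L>0$.

Consider a sequence with bounded action and $\rho^\alpha\to\rho^A$. By Lemma 1 and Fubini's theorem, after extracting a subsequence, $f^\alpha\to M(\rho^A)$ in $L^1$ on the four sides of a parallelogram $\{t_1<t<t_2,\ |x-vt|<x_1\}$. The times $t_1,t_2$ can be taken arbitrarily close to the ends of the segment.

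We pass to microscopic units, dividing $t,x,t_1,t_2,x_1$ by $\alpha$, and drop the index $\alpha$. A quantity is *negligible* if its product with $\alpha$ tends to zero. We must show that, up to a negligible term,
$$
\int_{t_1}^{t_2}\!\!\int L\,\mathrm dx\,\mathrm dt\ \ge\ (t_2-t_1)J_{\rm tw}. \tag{9}
$$

For $|x-vt|>x_1$, set $f=M(\rho^A)$ and $j=0$. The functions $f_\pm$ are absolutely continuous along almost every characteristic inside the parallelogram. So for every Lipschitz $C^1$ function $\Psi$,
$$
\partial_\pm\Psi(f_\pm)=\pm\Psi'(f_\pm)\,j, \tag{10}
$$
up to a measure of negligible mass on the two lateral sides. These measures will only be tested against bounded functions that are continuous in space, and we omit them.

We choose three parameters in this order: $\kappa$ small, $K$ large, and $\delta_0$ small. Constants $c,C>0$ depend on none of them, while $c_\kappa,C_\kappa$ may depend on $\kappa$. The symbol $o(1)$ means small as $\delta_0\to0$ at fixed $\kappa,K$, uniformly over trajectories.

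Set $\Lambda=\rho_0g_+(\rho_0)g_-(\rho_0)$, which is the common value of $A$ and $B$ at $M(\rho_0)$. Set $s_0=s''(\rho_0)$. Then
$$
M_+'(\rho_0)M_-'(\rho_0)=\Lambda s_0,\qquad k=2\Lambda s_0+o(1).
$$

### B.2 A truncated entropy

Let $I_m=[\rho_0-m\kappa,\rho_0+m\kappa]$. Define $r_\pm\in I_{13}$ by requiring that $M_\pm(r_\pm)$ be the point of $M_\pm(I_{13})$ nearest to $f_\pm$. Let
$$
P(f)=\tfrac34s_0\,(r_+-r_-).
$$
At the point $f^0=(M_+(r_+),M_-(r_-))$, the relations $\partial_{f_\pm}d=\pm M_\mp'(\rho)$ give
$$
d(f^0)=\big(\tfrac43+O(\kappa)\big)\Lambda P. \tag{11}
$$

**Lemma 2.** *For small $\kappa$, all $f_\pm\ge0$ and all $p$ with $|p-P|\le|P|/9$, we have $H(f,p)\le-cP^2$.*

*Proof.* Take $P>0$; the case $P<0$ is symmetric. Then $f_+\ge f_+^0$ and $f_-\le f_-^0$. Since $M_\pm'\ge0$, the function $d$ is nondecreasing along the segment from $f^0$ to $f$. Its slope there is at least $c$ near $f^0$. Write
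$$
H=-(1-e^{-p})\big(d-A(e^p-1)\big).
$$
If $|f-f^0|\le\sqrt\kappa$, then $A(e^p-1)\le(\frac{10}9+O(\sqrt\kappa))\Lambda P$, while $d\ge d(f^0)$ is bounded below by (11). If $|f-f^0|>\sqrt\kappa$, then $d\ge c\sqrt\kappa$, while $A\le f_-^0$ gives $A(e^p-1)\le CP\le C\kappa$. In both cases $d-A(e^p-1)\ge cP$. ∎

### B.3 The reference layer

Let $U$ solve $kU'=h(U)/2$ with $U(0)=(\rho_L+\rho_R)/2$. Set $\bar f=F(U)$ and $\bar j=kU'=d(\bar f)$. With $h_0(u)=(u-\rho_L)(\rho_R-u)$, we have
$$
U'=\Big(\frac{a_2}{4k}+o(1)\Big)h_0(U),\qquad U'\le C\delta^2e^{-c\delta|\xi|},\qquad|U''|\le C\delta U' .
$$

Unless stated otherwise, integrals are over $\xi\in\mathbb R$. Define
$$
\langle\varphi\rangle=\frac1\delta\int U'\varphi,\qquad\|\varphi\|^2=\int U'\varphi^2,\qquad\mathcal T\varphi(\xi)=\int_{-\infty}^\xi U'\,(\varphi-\langle\varphi\rangle).
$$
Let $\mathcal T^*$ be the adjoint of $\mathcal T$ for Lebesgue measure. We need four bounds:
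$$
\int(\mathcal T\varphi)^2\le\Big(\frac{2k}{a_2}+o(1)\Big)\|\varphi-\langle\varphi\rangle\|^2,\qquad\Big\|\frac{\mathcal T\varphi}{U'}\Big\|\le\frac C\delta\|\varphi\|, \tag{12}
$$
$$
|\mathcal T\varphi|\le C\|\varphi\|_\infty\frac{U'}\delta,\qquad|\mathcal T^*\varphi|\le C\delta\|\varphi\|_\infty. \tag{13}
$$

To prove them, regard $y=\mathcal T\varphi$ as a function of $u=U(\xi)$. It vanishes at $\rho_L$ and $\rho_R$, and $y_u=\varphi-\langle\varphi\rangle$. This gives the first bound in (13). The second bound in (12) is the classical Hardy inequality on an interval. The first bound in (12) follows from
$$
0\le\int\Big(y_u-\frac{h_0'}{h_0}y\Big)^2\mathrm du=\int\Big(y_u^2-\frac{2y^2}{h_0}\Big)\mathrm du .
$$
This is a dual form of the weighted Poincaré inequality used in [11]. Finally,
$$
\mathcal T^*\varphi(\xi)=U'(\xi)\int\Big(\mathbf 1_{\xi<\xi'}-\frac{U(\xi')-\rho_L}\delta\Big)\varphi(\xi')\,\mathrm d\xi' .
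$$
Its modulus is at most $U'(\xi)(|\xi|+C/\delta)\|\varphi\|_\infty$, which gives the last bound.

Let $\Pi=p^*-P$ and $q=\Pi(\bar f)$, so that $|q|\le CU'$. Define $q_\pm(\xi)$ by
$$
q_\pm'=\pm c_\pm U'\,\partial_{f_\pm}\Pi(\bar f),\qquad q_+-q_-=q,\qquad\int(c_+q_++c_-q_-)U'=0 .
$$
The first two conditions are compatible, by the chain rule. At $M(\rho_0)$ we have $\nabla p^*=\nabla d/\Lambda$ and $\nabla P=\frac34\nabla d/\Lambda$. Hence
$$
q_\pm'=\big(\tfrac14s_0+o(1)\big)U'. \tag{14}
$$
Thus $|q_\pm|\le C\delta$. Both functions converge exponentially fast to a common limit $q_L<0$ at $-\infty$, and to a common limit $q_R>0$ at $+\infty$.

### B.4 Four balance laws

Take a smooth cutoff $0\le\chi\le1$, equal to $1$ on $I_{11}$ and to $0$ outside $I_{12}$. Take a Lipschitz function $\psi\ge0$ that is positive exactly on the interior of $I_{11}\setminus I_{10}$. Write $\chi_\pm=\chi(r_\pm)$, $\psi_\pm=\psi(r_\pm)$ and $\chi_0=c_-\chi_++c_+\chi_-$. Define
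$$
\hat f_\pm=M_\pm(\rho_0)+\int_{\rho_0}^{r_\pm}\chi M_\pm'\,\mathrm du,\qquad\zeta_\pm=\int_{\rho_0}^{r_\pm}\psi M_\pm'\,\mathrm du .
$$
As functions of $f_\pm$, these have derivatives $\chi_\pm$ and $\psi_\pm$.

We work in the moving frame $\xi=x-vt-X(t)$, and set
$$
\tilde f=\hat f-\bar f,\qquad\tilde\rho=\tilde f_++\tilde f_-,\qquad w=2c_-\tilde f_+-2c_+\tilde f_- .
$$
The shift solves, backward in time,
$$
\dot X=\tfrac34a_2\langle\tilde\rho\rangle,\qquad X(t_2)=0 .
$$
The right side is bounded and Lipschitz in $X$, so $X$ is well defined. Since $\hat f_++\hat f_-\in I_{12}$, we have $|\dot X|\le9a_2\kappa+o(1)$. We also have $|\dot X|\le C\delta^{-1/2}\|\tilde\rho\|$ and $|\tilde f|\le C(|\tilde\rho|+|w|)$.

By (10),
$$
\partial_t\tilde f_\pm+(\pm1-v-\dot X)\partial_\xi\tilde f_\pm=\pm(\chi_\pm j-\bar j)+c_\pm\dot XU'. \tag{15}
$$
With $W=w-\dot X\tilde\rho$, this is equivalent to
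$$
\partial_t\tilde\rho+\partial_\xi W=(\chi_+-\chi_-)j+\dot XU',\qquad
\tfrac12\partial_tw+\partial_\xi\big(k\tilde\rho-vw-\tfrac12\dot Xw\big)=\chi_0j-\bar j. \tag{16}
$$
The integrations by parts below are justified by mollifying these linear equations in $\xi$.

**Entropy.** Apply (10) with $\Psi_\pm'=\frac34s_0r_\pm$, and add the two equations. The entropy fluxes at infinity are the same for $f$ and for $\bar f$. Hence
$$
\int Pj=\dot{\mathcal E}_1+\int P(\bar f)\bar j,\qquad\mathcal E_1=\int\sum_\pm\big[\Psi_\pm(f_\pm)-\Psi_\pm(M_\pm(\rho^A))\big]\,\mathrm dx. \tag{17}
$$

**Moving linear term.** Multiply (15) by $q_\pm$, add, and integrate. With $\mathcal E_2=\int\sum_\pm q_\pm\tilde f_\pm$, this gives
$$
\int(q_+\chi_+-q_-\chi_-)j=\dot{\mathcal E}_2+\int q\bar j-\int\bar j\,\nabla\Pi(\bar f)\cdot\tilde f+\dot X\int\sum_\pm q_\pm'\tilde f_\pm. \tag{18}
$$
By (14), the last term is at least $\frac3{16}a_2s_0\,\delta\langle\tilde\rho\rangle^2-o(1)\|\tilde f\|^2$.

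**Corrector.** Let
$$
\gamma=\frac{3a_2}{16\Lambda},\qquad z=-\gamma\,\mathcal T\tilde\rho,\qquad\mathcal V=\|\tilde\rho-\langle\tilde\rho\rangle\|^2,\qquad\mathcal E_3=\frac12\int zw .
$$
Multiply the second equation of (16) by $z$, and compute $\partial_tz$ from the first. We obtain
$$
\int\Big[z\chi_0-\frac\gamma2(\chi_+-\chi_-)\mathcal T^*w\Big]j
=\dot{\mathcal E}_3+\int z\bar j+\gamma k\mathcal V+\Big(v+\frac{\dot X}2\Big)\int w\,\partial_\xi z+\frac\gamma2\int w\,\mathcal T\big[\dot XU'-\partial_\xi W\big]. \tag{19}
$$
Now $\mathcal T[\partial_\xi W]=U'W-\mathcal T[WU''/U']$. Also $\|WU''/U'\|\le C\delta\|\tilde f\|$ and $\|\dot XU'\|\le C\delta^2\|\tilde\rho\|$. By the second bound in (12), the last two terms of (19) are at most $C\|w\|\,\|\tilde f\|$ in modulus.

**Large excursions.** Let $Z=\sum_\pm(\pm1-v-\dot X)\zeta_\pm$. By (10), $\partial_t(\zeta_++\zeta_-)+\partial_\xi Z=(\psi_+-\psi_-)j$. With $\mathcal E_4=-K\int(U-\rho_L)(\zeta_++\zeta_-)$, it follows that
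$$
-K\int(U-\rho_L)(\psi_+-\psi_-)j=\dot{\mathcal E}_4+K\int U'Z. \tag{20}
$$

When $r_+=r_-=r$, we have $Z=\int_{\rho_0}^r\psi\,(a'-v-\dot X)\,\mathrm du$. On the support of $\psi$, $|a'-v|\ge10a_2\kappa-C\kappa^2-o(1)$, which exceeds the bound on $|\dot X|$. So $a'(u)-v-\dot X$ has the sign of $u-\rho_0$ there, and modulus at least $a_2\kappa/2$. Since $Z$ is Lipschitz in $r_\pm$,
$$
Z\ge-C_\kappa|P|\ \text{ always},\qquad Z\ge c_\kappa-C_\kappa|P|\ \text{ if }r_+\notin I_{11}\text{ or }r_-\notin I_{11}. \tag{21}
$$

**Summing up.** Let $p$ be the sum of the coefficients of $j$ on the left sides of (17)–(20). Then
$$
p=P+\chi_0(q+z)+\epsilon,
$$
$$
\epsilon=\Big(c_+q_++c_-q_--\frac\gamma2\mathcal T^*w\Big)(\chi_+-\chi_-)-K(U-\rho_L)(\psi_+-\psi_-).
$$
By (13), $|\epsilon|\le o(1)|P|$ and $(|q|+|z|)^2\le CU'$. Both $\epsilon$ and $Z$ vanish when $r_+,r_-\in I_{10}$.

We now use $L\ge pj-H(f,p)$ and $\int(P(\bar f)+q)\bar j=J_{\rm tw}$. We bound the error terms by
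$$
C\|w\|\|\tilde f\|+o(1)\|\tilde f\|^2\le\kappa\|\tilde\rho\|^2+C_1\kappa^{-1}\|w\|^2 .
$$
With $\mathcal E=\mathcal E_1+\dots+\mathcal E_4$, the result is
$$
\int L\ \ge\ J_{\rm tw}+\dot{\mathcal E}+\gamma k\mathcal V+\frac3{16}a_2s_0\,\delta\langle\tilde\rho\rangle^2-\kappa\|\tilde\rho\|^2-\int\mathcal R, \tag{22}
$$
where
$$
\mathcal R=H(f,p)+\bar j\,\big(\nabla\Pi(\bar f)\cdot\tilde f-z\big)-KU'Z+C_1\kappa^{-1}U'w^2 .
$$

### B.5 A pointwise estimate

**Lemma 3.** *For $\kappa$ small, then $K$ large, then $\delta_0$ small,*
$$
\mathcal R\le\Big(\frac43\Lambda+C\kappa\Big)z^2+\Big(\frac{a_2s_0}8+C\kappa\Big)U'\tilde\rho^2 .
$$

*Proof.* **Case 1: $r_+\notin I_{11}$ or $r_-\notin I_{11}$.** Put $\pi=\chi_0(q+z)$, so that $\pi^2\le CU'$.

If $|\pi|\le|P|/10$, Lemma 2 applies. Otherwise $\chi_0\ne0$, so one of $r_\pm$ is in $I_{12}$, and $|P|\le10|\pi|=o(1)$. Both $r_\pm$ are then interior to $I_{13}$, which means $f=f^0$. By (11), $H\le C(|d||p|+p^2)\le C\pi^2$. In either situation,
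$$
H(f,p)\le-cP^2+CU' .
$$
The second and fourth terms of $\mathcal R$ are at most $CU'$. By (21),
$$
\mathcal R\le-cP^2+(C-Kc_\kappa)U'+KC_\kappa U'|P|\le\big(C-Kc_\kappa+K^2C_\kappa U'\big)U' .
$$
This is nonpositive for $K$ large and then $\delta_0$ small.

**Case 2: $r_+,r_-\in I_{11}$.** Here $\hat f=f$, $\chi_0=1$ and $|\tilde f|\le C\kappa$. Use $(\rho,d)$ as coordinates for $f$, and put $\tilde d=d-\bar j$.

Let $G(\rho,d,y)=H(f,P(f)+y)$, where $P$ is extended by its untruncated formula $r_\pm=M_\pm^{-1}(f_\pm)$. This function is smooth in a fixed neighborhood of $(\rho_0,0,0)$. It vanishes, together with its gradient, on the line $d=y=0$. Its quadratic part at $(\rho_0,0,0)$ is
$$
Q(d,y)=\Big(y+\frac{3d}{4\Lambda}\Big)\Big(\Lambda y-\frac d4\Big)=\frac43\Lambda y^2-\frac3{16\Lambda}\Big(d-\frac43\Lambda y\Big)^2. \tag{23}
$$

We expand $H(f,p)=G(U+\tilde\rho,\ \bar j+\tilde d,\ q+z+\epsilon)$ around $(U,\bar j,q)$.

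*First order.* We have $G(\rho,d,\Pi(\rho,d))\equiv0$, and $\partial_yG=\bar j$ at the base point. The terms of order zero and one therefore add up to $\bar j\,(z+\epsilon-\Pi_\rho\tilde\rho-\Pi_d\tilde d)$. From $d=f_+-M_+(\rho)$ and $M_+''=a''/2$,
$$
\nabla\Pi(\bar f)\cdot\tilde f=\Pi_\rho\tilde\rho+\Pi_d\Big(\tilde d+\big(\tfrac14a_2+O(\kappa)\big)\tilde\rho^2\Big).
$$
Moreover $\Pi_d=1/(4\Lambda)+o(1)$ and $\bar j=(2\Lambda s_0+o(1))U'$. Together with the second term of $\mathcal R$, these terms give
$$
\bar j\epsilon+\Big(\frac{a_2s_0}8+O(\kappa)\Big)U'\tilde\rho^2 .
$$

*Remainder.* Let $\mu=U'+|\tilde d|+|z+\epsilon|$. Along the segment of the expansion, $G_{\rho\rho}=O(\mu^2)$, and $G_{\rho d}$ and $G_{\rho y}$ are $O(\mu)$. The Hessian in $(d,y)$ differs from that of $Q$ by $O(\kappa)$. Since $|\tilde\rho|\le C\kappa$, Young's inequality bounds the Taylor remainder by
$$
Q(\tilde d,z)+C\kappa(\tilde d^2+z^2)+C_\kappa\epsilon^2+o(1)\,U'\tilde\rho^2 .
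$$

*The term in $w$.* We have $w=2\tilde d-(h(\rho)-h(U))$, and $|h'|\le C\kappa$ on $I_{13}$. Hence
$$
\kappa^{-1}U'w^2\le o(1)\,\tilde d^2+C\kappa\,U'\tilde\rho^2 .
$$

*The terms in $\epsilon$ and $Z$.* These vanish unless one of $r_\pm$ is outside $I_{10}$. In that case $|\tilde\rho|+|\tilde d|\ge c\kappa$, and (11) gives
$$
|P|\le C(|\tilde d|+U')\le C_\kappa(|\tilde d|+U'|\tilde\rho|),
$$
$$
U'|P|\le C_\kappa U'(|\tilde\rho|+|\tilde d|)\,|P|\le C_\kappa\sqrt{U'}\,(\tilde d^2+U'\tilde\rho^2).
$$
Using $|\epsilon|\le o(1)|P|$ and (21), each of $C_\kappa\epsilon^2$, $\bar j\epsilon$ and $-KU'Z$ is at most $o(1)(\tilde d^2+U'\tilde\rho^2)$.

Collecting these bounds,
$$
\mathcal R\le Q(\tilde d,z)+C\kappa(\tilde d^2+z^2)+\Big(\frac{a_2s_0}8+C\kappa\Big)U'\tilde\rho^2 .
$$
Maximizing over $\tilde d$ with (23) proves the lemma. ∎

### B.6 Conclusion

By the first bound in (12) and the choice of $\gamma$,
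$$
\frac43\Lambda\int z^2\le\Big(\frac{\gamma k}2+o(1)\Big)\mathcal V,\qquad\frac{\gamma k}2=\frac3{16}a_2s_0+o(1).
$$
Since $\|\tilde\rho\|^2=\mathcal V+\delta\langle\tilde\rho\rangle^2$, inequality (22) and Lemma 3 give
$$
\int L\ \ge\ J_{\rm tw}+\dot{\mathcal E}+\Big(\frac3{16}a_2s_0-\frac18a_2s_0-C\kappa\Big)\|\tilde\rho\|^2\ \ge\ J_{\rm tw}+\dot{\mathcal E},
$$
provided $\kappa$ is small enough.

It remains to check the boundary terms at $t_1$ and $t_2$, where $\int|f-M(\rho^A)|\,\mathrm dx$ is negligible. At these times $\mathcal E_1$ and $\mathcal E_4$ are negligible, and $\mathcal E_3$ is bounded by (13).

In $\mathcal E_2$, we may replace $\hat f$ by $M(\rho^A)$, whose jump is at $\xi=-X$. We may also replace $\bar f$ by the same step placed at $\xi=0$. Up to a negligible error, this gives
$$
\mathcal E_2=\delta\,q_LX\quad\text{if }X\ge0,\qquad\mathcal E_2=-\delta\,q_R|X|\quad\text{if }X\le0 .
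$$
Both expressions are nonpositive, and they vanish at $t_2$ because $X(t_2)=0$. Hence $\mathcal E(t_2)-\mathcal E(t_1)$ is bounded below by a negligible quantity. Integrating in time gives (9). Together with Theorem 1(c), this proves Theorem 3. ∎
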